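\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}

\title{The Order of Growth of the Cube--Simplex Threshold\\ for Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai conjectured that a polytope of sufficiently high dimension must have an $\ell$-simplex or a $k$-cube among its faces. For simple polytopes, De Loera, Fang, Guo, Lu and Zheng recently showed that the dimension $f_s(\ell,k)$ needed for this exceeds $2(\ell-1)(k-1)$ and is $O(k^2\ell\,2^k)$. We prove that $f_s(\ell,k)\le 25\,\ell(k-1)$. This determines $f_s(\ell,k)$ up to an absolute constant factor for all $\ell,k\ge2$. For $\ell=2$, where the known bound was quadratic, we obtain $f_s(2,k)\le 12k-17$.

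We also go beyond simple polytopes. For each fixed $j$, we prove Kalai's conjecture for the $d$-polytopes in which every $j$-face lies in exactly $d-j$ facets. For arbitrary polytopes the conjecture remains open.
\end{abstract}

\section{Introduction}

The low-dimensional faces of a high-dimensional polytope cannot all be complicated. The $120$-cell is a $4$-polytope whose $2$-faces are all pentagons, but Kalai \cite{Kalai} showed that from dimension $5$ on a triangle or a quadrilateral always occurs. He proposed that this is the first case of a Ramsey-type law, with simplices and cubes as the unavoidable objects. Throughout, ``cube'' means combinatorial cube.

\begin{definition}[\cite{Kalai}]
Let $f(\ell,k)$ be the least $d$, possibly $\infty$, such that all polytopes of dimension $d$ or more have a simplex $\ell$-face or a cube $k$-face. Let $f_s(\ell,k)$ be defined in the same way for simple polytopes.
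\end{definition}

\begin{conjecture}[Kalai \cite{Kalai}]\label{conj}
The number $f(\ell,k)$ is finite for all $\ell$ and $k$.
\end{conjecture}

The conjecture holds for zonotopes by a theorem of McMullen \cite{McM71}. For simple polytopes, Kalai proved $f_s(2,k)\le 2k^2$ by combining Nikulin's bound on the average number of facets of a face \cite{Nikulin} with Blind and Blind's theorem on polytopes without triangles \cite{BB}. De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ} extended this argument to every $\ell$ by bounding the number of triangles. They also constructed examples showing that
\begin{equation}\label{eq:lower}
f_s(\ell,k)\ \ge\ \max\{4,\,2(\ell-1)\}\,(k-1)+1\qquad(\ell,k\ge2).
\end{equation}
Their upper bound for $\ell\ge3$ exceeds \eqref{eq:lower} by a factor exponential in $k$; see Table~\ref{tab}. Cube faces of simple polytopes also appear in recent work of Xu on Calabi--Yau varieties \cite[Appendix B]{Xu}, where a large cube is assembled from small cubes at one vertex. We do not use that argument.

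\begin{table}[htbp]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Case} & \textbf{Lower bound} \cite{DFGLZ} & \textbf{Upper bound} \cite{DFGLZ} & \textbf{This paper}\\
\midrule
$f_s(2,k)$ & $4k-3$ & $2k^2-1$ & $12k-17$\\
$f_s(\ell,k)$, $\ell\ge3$ & $2(\ell-1)(k-1)+1$ & $\frac12k^2\ell\,2^k$ & $25\,\ell(k-1)$\\
\bottomrule
\end{tabular}
\caption{Thresholds for simple polytopes, $k\ge3$.}\label{tab}
\end{table}

\paragraph{Our Contributions:} We prove three theorems.
\begin{itemize}
\item First, in Section~\ref{sec:A} we show that \eqref{eq:lower} has the correct order of magnitude in both parameters at once.

\begin{maintheorem}\label{thm:A}
For all $\ell,k\ge2$,
\[ f_s(\ell,k)\ \le\ 25\,\ell\,(k-1). \]
Consequently $f_s(\ell,k)=\Theta(\ell k)$, and the lower bound \eqref{eq:lower} is always within a factor $19$ of the truth.
\end{maintheorem}

In particular, every simple $d$-polytope has a simplex or cube face of dimension greater than $\frac15\sqrt d-\frac12$, and the order $\sqrt d$ is best possible. The bound of \cite{DFGLZ} gives dimension of order $\log d$.

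\item Second, in Section~\ref{sec:B} we treat Kalai's original case $\ell=2$ by a separate argument, which comes within a factor $3$ of \eqref{eq:lower}.

\begin{maintheorem}\label{thm:B}
A simple $d$-polytope with $n$ facets and no triangular $2$-face has a cube face of dimension at least $3d-n$. Moreover, $f_s(2,k)\le 12k-17$ for all $k\ge2$.
\end{maintheorem}

\item Third, in Section~\ref{sec:C} we weaken the hypothesis of simplicity. Call a $d$-polytope \emph{simple in dimension $j$} if each of its $j$-faces lies in exactly $d-j$ facets. The case $j=0$ gives the simple polytopes. The case $j=1$ gives the polytopes simple in edges studied by Khovanskii \cite{Khovanskii}, such as the hypersimplices. The class grows with $j$.

\begin{maintheorem}\label{thm:C}
Let $j\ge1$ and $\ell,k\ge2$. Every $d$-polytope that is simple in dimension $j$ and satisfies
\[ d\ \ge\ \ell\cdot 2^{\,7(j+1)(k+j+3)} \]
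has a simplex $\ell$-face or a cube $k$-face.
\end{maintheorem}
\end{itemize}

We do not settle Conjecture~\ref{conj} for arbitrary polytopes, and we do not determine $f_s(\ell,k)$ exactly. For the smallest values of $k$, the explicit estimates in \cite{DFGLZ} remain numerically better than ours.

\medskip
\noindent{\bf Notation:} Faces are nonempty, and a polytope is a face of itself. As in \cite{DFGLZ}, $s(P)$ and $c(P)$ are the largest dimensions of a simplex face and of a cube face of $P$. We write $f_i(P)$ for the number of $i$-faces and $n(P)$ for the number of facets, with $n(\text{point})=0$. Two facets are \emph{adjacent} if they meet in a ridge; the two endpoints of an edge are regarded as nonadjacent. If $G$ is a facet of $F$, then $\nu(F,G)$ is the number of other facets of $F$ that are not adjacent to $G$. Thus
\begin{equation}\label{eq:nu}
n(F)=n(G)+1+\nu(F,G).
\end{equation}
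In a simple polytope, nonadjacent facets are disjoint.

\section{Linear growth of $f_s(\ell,k)$: Proof of Theorem A}\label{sec:A}

The arguments of \cite{Kalai,DFGLZ} compare two estimates for the number of facets of a $k$-face. We instead use the faces of all dimensions, and study a single step from a facet $G$ of a face $F$ up to $F$. The step can gain three or more facets, or $F$ can be a prism over $G$, or neither; in the last case we call the step defective.

The main point is that defective steps are rare when $P$ has no large simplex (Proposition~\ref{prop:rare}). If $P$ has no large cube either, then prism steps are also rare, so most steps gain at least three facets. This leaves $P$ with fewer faces than any simple polytope can have.

We start with three elementary lemmas. Recall that at a vertex of a simple polytope, any $i$ edges span a unique $i$-face. The first lemma is close to an observation in the proof of the triangle bound in \cite{DFGLZ}.

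\begin{lemma}\label{lm:simplex}
Let $A$ be a facet of a simple polytope $P$, and let $v\notin A$ be a vertex. At most $s(P)$ edges join $v$ to a vertex of $A$.
\end{lemma}
\begin{proof}
Let $H$ be the face spanned by these edges. It lies in the cone that they generate at $v$, and on the same side of $\aff A$ as $v$. This truncated cone is the simplex whose vertices are $v$ and the other endpoints of the edges. The simplex is contained in $H$, so it equals $H$.
\end{proof}

The second lemma does not assume simplicity, as it will be used again in Section~\ref{sec:C}.

\begin{lemma}\label{lm:prism}
Let $G$ and $G^*$ be disjoint facets of a polytope $F$ that together contain all its vertices. Suppose that each vertex lies on exactly one edge between $G$ and $G^*$. Then $F$ is combinatorially a prism over $G$, and so $c(F)\ge c(G)+1$.
\end{lemma}
\begin{proof}
The edges between $G$ and $G^*$ give a bijection $v\mapsto v^*$ of their vertex sets. Let $Y$ be any other facet. If $v\in Y$, then $Y$ has an edge at $v$ that is not in $G$, so $v^*\in Y$. The converse holds by symmetry. Hence $Y$ is determined by $Y\cap G$.

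Every facet of $G$ has the form $Y\cap G$. Since no facet of $F$ contains another, every $Y\cap G$ is a facet of $G$. The vertex--facet incidences are therefore those of a prism.
\end{proof}

The third lemma is the usual $h$-vector count, which also underlies Nikulin's bound.

\begin{lemma}\label{lm:many}
If $P$ is a simple $d$-polytope and $x>0$, then $\sum_F x^{\dim F}\ge f_0(P)(1+x)^{d/2}$, where $F$ runs over all faces of $P$.
\end{lemma}
\begin{proof}
Order the vertices by a generic linear functional, and let $i(v)$ be the number of edges descending from $v$. The faces with highest vertex $v$ correspond to the subsets of these edges. So the sum equals $\sum_v(1+x)^{i(v)}$. The average of $i(v)$ is $d/2$, and the claim follows by convexity.
\end{proof}

For the rest of this section, $P$ is a simple $d$-polytope with $d\ge1$, and $s=s(P)$.

\begin{definition}
A \emph{step} is a pair $(F,A)$, where $F$ is a face of $P$ and $A$ is a facet of $P$ that meets $F$ but does not contain it. Then $F\cap A$ is a facet of $F$, and we abbreviate $\nu(F,F\cap A)$ to $\nu(F,A)$.

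If $\nu(F,A)=1$, let $B$ be the facet of $P$ that cuts out the unique facet of $F$ disjoint from $A$. If $\nu(F,A)=0$, let $B=\varnothing$. The step is \emph{defective} if $\nu(F,A)\le1$ and $F$ has a vertex outside $A\cup B$.
\end{definition}

Each face $F$ occurs in $n(F)$ steps, and each face $G$ equals $F\cap A$ for exactly $d-\dim G$ steps. Every step with $\nu=0$ is defective. If a step with $\nu=1$ is not defective, then Lemma~\ref{lm:prism} gives $c(F)\ge c(F\cap A)+1$.

For each facet $A$ of $P$, fix a linear functional that takes distinct values on the vertices and is smaller on every vertex of $A$ than on every other vertex. A small perturbation of the inner normal of $A$ will do. When we discuss a step $(F,A)$, the words \emph{lowest} and \emph{descending} refer to this functional. It does not depend on $F$.

\begin{lemma}\label{lm:critical}
Let $(F,A)$ be defective, and let $w$ be the lowest vertex of $F$ outside $A\cup B$. Then at least two edges of $F$ descend from $w$, and each of them ends in $A\cup B$.
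\end{lemma}
\begin{proof}
The second assertion follows from the choice of $w$. Since $F$ meets $A$, at least one edge of $F$ descends from $w$. Suppose there is only one. Then the other edges of $F$ at $w$ span a facet of $F$ whose lowest vertex is $w$. This facet is disjoint from $A$, and it is not $F\cap B$ because it contains $w$. This contradicts the definition of $B$.
\end{proof}

\begin{proposition}\label{prop:rare}
Let $\omega$ be a positive function on the faces of $P$ such that $\omega(G)\le\kappa\,\omega(G')$ whenever $G'$ is a facet of $G$. Let $\epsilon_0\ge\epsilon_1\ge0$. Then
\[
\sum_{(F,A)\text{ defective}}\epsilon_{\nu(F,A)}\,\omega(F\cap A)
\ \le\ \kappa\Big(\frac{s-1}{2}\,\epsilon_0+\frac{3s-1}{2}\,\epsilon_1\Big)\sum_{(F,A)}\omega(F\cap A),
\]
where the last sum is over all steps.
\end{proposition}
\begin{proof}
Let $(F,A)$ be defective, with $B$ and $w$ as above. If some edge of $F$ at $w$ ends in $A$, call the edges of $F$ at $w$ that end in $A$ \emph{admissible}. Otherwise, call all edges of $F$ descending from $w$ admissible.

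For an admissible edge $e$, let $F'$ be the facet of $F$ spanned by the edges of $F$ at $w$ other than $e$. It contains $w$, so it is neither $F\cap A$ nor $F\cap B$. Hence it meets $A$. So $(F',A)$ is a step, and $F'\cap A$ is a facet of $F\cap A$.

Divide the quantity $\epsilon_{\nu(F,A)}\omega(F\cap A)$ equally among the admissible edges, and send the share of $e$ to the step $(F',A)$. We now fix $(F',A)$ and bound the total that it receives. We measure it in units of $\kappa\,\omega(F'\cap A)$, which is at least $\omega(F\cap A)$.

The sender is determined by $w$ and $e$, because $F$ is spanned by $F'$ and $e$. Let $u$ be the lowest vertex of $F'$ outside $A$. There are two cases.

\smallskip
\emph{Case 1: $w=u$.} Some edge of $F'$ descends from $u$, and it ends in $A$. So the admissible edges are those ending in $A$, and there are at least two of them. By Lemma~\ref{lm:simplex}, at most $s-1$ edges from $u$ to $A$ lie outside $F'$. Each carries a share of at most $\epsilon_0/2$ units.

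\smallskip
\emph{Case 2: $w\ne u$.} Then $u$ is lower than $w$, so $u\in B$ and $\nu(F,A)=1$. We claim that $B$ and $w$ are determined by $(F',A)$.

The facet $F'\cap B$ of $F'$ is disjoint from $A$, so $u$ is its lowest vertex. Hence exactly one edge of $F'$ descends from $u$, namely the one that leaves $B$. Thus $B$ is the unique facet of $P$ that contains $u$ but not this edge. In turn, $w$ is the lowest vertex of $F'$ outside $A\cup B$. This proves the claim.

At most $s$ edges from $w$ end in $A$, and each carries at most $\epsilon_1$ units. If $e$ does not end in $A$, then all edges of $F$ descending from $w$ end in $B$. By Lemma~\ref{lm:critical} there are at least two of them, so one lies in $F'$. This leaves at most $s-1$ choices for $e$, each carrying at most $\epsilon_1/2$ units.

\smallskip
In total, $(F',A)$ receives at most $\frac{s-1}2\epsilon_0+\big(s+\frac{s-1}2\big)\epsilon_1$ units.
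\end{proof}

We can now prove the inequality behind Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Every simple polytope $P$ of dimension $d\ge1$ satisfies
\[ d\ <\ 25\,\big(s(P)+1\big)\,c(P). \]
\end{theorem}
\begin{proof}
Put $\mu=3/4$ and $x=\frac1{4(s+1)}$. For $0<\theta\le1$ define
\[
\omega(F)=x^{\dim F}\,\theta^{\,n(F)}\,\mu^{\,c(F)},\qquad W(\theta)=\sum_F\omega(F).
\]
Then $W$ is a polynomial in $\theta$ with $W(0)=f_0(P)$. Since each face $F$ occurs in $n(F)$ steps,
\begin{equation}\label{eq:deriv}
\theta\,W'(\theta)=\sum_{(F,A)}\omega(F).
\end{equation}
Set
\[
\phi=\theta^2\max\{\theta,\mu\},\qquad \epsilon_0=\theta-\phi,\qquad\epsilon_1=\theta^2-\phi,
\]
so that $\epsilon_0\ge\epsilon_1\ge0$.

Consider a step $(F,A)$, and write $G=F\cap A$ and $\nu=\nu(F,A)$. By \eqref{eq:nu} and $c(F)\ge c(G)$,
\begin{equation}\label{eq:step}
\omega(F)\le x\,\theta^{1+\nu}\,\omega(G).
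\end{equation}
If the step is not defective, then either $\nu\ge2$, or $\nu=1$ and $c(F)\ge c(G)+1$. In both cases $\omega(F)\le x\phi\,\omega(G)$. If the step is defective, then \eqref{eq:step} reads $\omega(F)\le x(\phi+\epsilon_\nu)\,\omega(G)$.

By \eqref{eq:step}, Proposition~\ref{prop:rare} applies with $\kappa=x\theta$. Also,
\[
\sum_{(F,A)}\omega(F\cap A)=\sum_G(d-\dim G)\,\omega(G)\le d\,W(\theta).
\]
Substituting into \eqref{eq:deriv} and dividing by $\theta W(\theta)$, we obtain
\begin{equation}\label{eq:ode}
\frac{W'(\theta)}{W(\theta)}\ \le\ d\left[x\,\frac{\phi}{\theta}+x^2\Big(\frac{s-1}{2}\,\epsilon_0+\frac{3s-1}{2}\,\epsilon_1\Big)\right].
\end{equation}

We integrate this over $0\le\theta\le1$. We have
\[
\int_0^1\frac\phi\theta=\frac13+\frac{\mu^3}6=\frac{155}{384},\qquad
\int_0^1\phi=\frac14+\frac{\mu^4}{12}=\frac{283}{1024}.
\]
Hence $\int_0^1\epsilon_0<0.225$ and $\int_0^1\epsilon_1<0.058$. The coefficient of $x^2$ in \eqref{eq:ode} therefore integrates to less than $0.1995\,s-0.1415$, which is less than $\frac{s+1}5-\frac14$. So
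\[
\log\frac{W(1)}{f_0(P)}\ \le\ d\left[\frac{155}{384}\,x+\Big(\frac{s+1}5-\frac14\Big)x^2\right].
\]
On the other hand, every face has $c(F)\le c(P)$. Lemma~\ref{lm:many} and the inequality $\log(1+x)\ge x-x^2/2$ give
\[
\log\frac{W(1)}{f_0(P)}\ \ge\ -c(P)\log\frac43+d\Big(\frac x2-\frac{x^2}4\Big).
\]
Comparing the two estimates,
\[
c(P)\log\frac43\ \ge\ d\Big(\frac{37}{384}\,x-\frac{s+1}5\,x^2\Big)=\frac{89}{7680}\cdot\frac d{s+1}.
\]
Finally, $\log\frac43<0.288$ and $0.288\cdot\frac{7680}{89}<25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A simple $d$-polytope with no simplex $\ell$-face and no cube $k$-face has $s(P)+1\le\ell$ and $c(P)\le k-1$. So $d<25\ell(k-1)$. The comparison with \eqref{eq:lower} follows from $25\ell/\max\{4,2(\ell-1)\}\le75/4$.
\end{proof}

\begin{corollary}
Every simple $d$-polytope has a simplex or cube face of dimension greater than $\frac15\sqrt d-\frac12$. For infinitely many $d$, some simple $d$-polytope has no such face of dimension greater than $\sqrt{d/2}$.
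\end{corollary}
\begin{proof}
With $m=\max\{s(P),c(P)\}$, Theorem~\ref{thm:main} gives $d<25(m+\frac12)^2$. The second assertion is \eqref{eq:lower} with $\ell=k$.
\end{proof}

\section{Simple polytopes without triangles: Proof of Theorem B}\label{sec:B}

When there are no triangles, we can always find a step that gains three facets unless the polytope is already a cube. We use two classical results.

\begin{theorem}[Blind--Blind \cite{BB}]\label{thm:BB}
A $d$-polytope without triangular $2$-faces has at least $2d$ facets, with equality only for the cube.
\end{theorem}

\begin{theorem}[Nikulin \cite{Nikulin}; see {\cite[Section 2]{DFGLZ}} for this form]\label{thm:Nik}
In a simple polytope of dimension $2m-1$ or $2m$, the average number of facets of a $K$-face, $1\le K\le m$, is at most
\[ 2K+\frac{K(K-1)}{m-K+1}. \]
\end{theorem}

Blind and Blind observed that triangle-free polytopes have pairs of disjoint facets. We need to count such pairs. The following proof uses McMullen's type cone \cite{McM73}, and it adapts Reid's analysis of the extremal rays of toric varieties \cite{Reid}.

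\begin{lemma}\label{lm:pairs}
A simple $d$-polytope $P$ with $n$ facets and no triangular $2$-face has at least $n-d$ unordered pairs of disjoint facets.
\end{lemma}
\begin{proof}
Write $P=\{p\in\R^d:\langle a_i,p\rangle\le h_i,\ 1\le i\le n\}$, with facets $A_1,\dots,A_n$. For $g\in\R^n$ and a vertex $v$, let $v(g)$ be the solution of the $d$ equations $\langle a_i,p\rangle=g_i$ with $v\in A_i$.

Let $e=vv^*$ be an edge. Let $I$ index the $d-1$ facets containing $e$, and let $A_\alpha\ni v$ and $A_\beta\ni v^*$ be the two remaining facets at its endpoints. There is a relation $\sum_i\gamma_ia_i=0$ supported on $I\cup\{\alpha,\beta\}$, with $\gamma_\alpha,\gamma_\beta>0$. Put $L_e(g)=\sum_i\gamma_ig_i$. Then
\begin{equation}\label{eq:slack}
\sum_i\gamma_i\big(g_i-\langle a_i,p\rangle\big)=L_e(g)\qquad\text{for all $p$ and $g$}.
\end{equation}
Taking $p=v(g)$ shows that $L_e(h)>0$ and
\[
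v^*(g)-v(g)=\frac{L_e(g)}{L_e(h)}\,(v^*-v).
\]

Let $\mathcal T=\{g:L_e(g)\ge0\text{ for all }e\}$. If $g\in\mathcal T$, then every $v(g)$ satisfies every inequality $\langle a_i,p\rangle\le g_i$. To see this, follow an edge path from $v$ to $A_i$ along which $a_i$ increases.

The cone $\mathcal T$ has $h$ in its interior. Its lineality space consists of those $g$ for which all the points $v(g)$ coincide, and so has dimension $d$. Hence $\mathcal T$ has at least $n-d$ facets. We assign a different pair of disjoint facets of $P$ to each of them.

Take a facet of $\mathcal T$, an edge $e$ such that $L_e$ defines it, and a point $g$ in its relative interior. Any $L_{e'}$ that vanishes at $g$ is proportional to $L_e$.

We claim that $\gamma_i\le0$ for all $i\in I$. Suppose $\gamma_i>0$, and let $T$ be the $2$-face cut out by the facets in $I\setminus\{i\}$. Let $e'=vv'$ be the other edge of $T$ at $v$. At $p=v'(g)$, all terms on the left of \eqref{eq:slack} are nonnegative and their sum is $0$. So they all vanish, which gives $v'(g)=v(g)$ and $L_{e'}(g)=0$. Thus $L_{e'}$ is proportional to $L_e$. But $T$ is not a triangle, so $e'$ does not meet $A_\beta$, and $L_{e'}$ does not involve $g_\beta$. This contradiction proves the claim.

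By the claim, the left side of \eqref{eq:slack} with $g=h$ would be at most $0$ at a point of $A_\alpha\cap A_\beta$. Since $L_e(h)>0$, these two facets are disjoint.

Finally, suppose a facet of $\mathcal T$ defined by $L_{\tilde e}$ yields the same pair $\{\alpha,\beta\}$. The point $p=v(g)=v^*(g)$ satisfies all inequalities $\langle a_i,p\rangle\le g_i$, with equality for $\alpha$ and $\beta$. The claim and \eqref{eq:slack}, applied to $\tilde e$, give $L_{\tilde e}(g)\le0$. Hence $L_{\tilde e}(g)=0$, and the two facets of $\mathcal T$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We prove $c(P)\ge3d-n$ by induction on $d$. If $n\le2d$, then $P$ is a cube by Theorem~\ref{thm:BB}, and equality holds. If $n>2d$, then Lemma~\ref{lm:pairs} gives more than $n/2$ disjoint pairs, so some facet $G$ belongs to two of them. Then $n(G)\le n-3$, and
\[ c(P)\ge c(G)\ge3(d-1)-(n-3)=3d-n. \]

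For the second assertion, put $t=k-1$. By passing to a face, it suffices to treat a simple triangle-free polytope of dimension $12k-17=2(6t-2)-1$. By Theorem~\ref{thm:Nik}, its $2t$-faces have on average at most
\[ 4t+\frac{2t(2t-1)}{4t-1}<5t \]
facets. Some $2t$-face thus has at most $5t-1$ facets, and it has a cube face of dimension at least $6t-(5t-1)=k$.
\end{proof}

\section{Polytopes that are not simple: Proof of Theorem C}\label{sec:C}

Let $P$ be a $d$-polytope that is simple in dimension $j$. For every face $G$ with $\dim G\ge j$, the quotient $P/G$ is a simplex, and $G$ is itself simple in dimension $j$. So above dimension $j$, faces can be counted as in a simple polytope. The vertices, however, may be highly degenerate. We need replacements for both Nikulin's bound and Lemma~\ref{lm:simplex}.

\subsection{The average number of facets}

For $j=1$, Nikulin's bound was extended by Khovanskii \cite{Khovanskii}, and Timorin \cite{Timorin} gave a proof through the hard Lefschetz theorem. We need a slightly weaker bound for every $j$. Our argument follows Kalai's idea \cite{Kalai91} of applying hard Lefschetz to subcomplexes of simplicial polytopes.

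\begin{theorem}[Stanley \cite{Stanley80}, McMullen \cite{McM93}]\label{thm:HL}
Let $\Delta$ be the boundary complex of a simplicial $d$-polytope. The quotient of the Stanley--Reisner ring $\R[\Delta]$ by $d+1$ generic linear forms vanishes in all degrees above $\lfloor d/2\rfloor$.
\end{theorem}

\begin{proposition}\label{prop:avg}
Let $P$ be a $d$-polytope that is simple in dimension $j$. If $i>j$ and $d\ge4i^2$, then
\begin{equation}\label{eq:avg}
(d-i+1)\,f_{i-1}(P)\le(2i+3)\,f_i(P).
\end{equation}
Equivalently, the $i$-faces of $P$ have on average at most $2i+3$ facets.
\end{proposition}
\begin{proof}
Put $D=d-j$ and $r=\lfloor d/2\rfloor$. Let $X$ be the $(D-1)$-skeleton of the polar of $P$. It is a simplicial complex, and it is Cohen--Macaulay because it is a skeleton of the boundary of a polytope \cite{Bjorner}. In terms of its $h$-vector,
\[
f_{j+m}(P)=\sum_p h_p\binom{D-p}{m}\qquad(m\ge0).
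\]
Pulling the vertices of the polar \cite[Section 5.2]{Grunbaum} gives a simplicial $d$-polytope whose boundary complex contains $X$. Hence the conclusion of Theorem~\ref{thm:HL} holds for $\R[X]$ as well.

Choose $d+1$ generic linear forms, and let $M$ be the quotient of $\R[X]$ by the first $D$ of them. Then $\dim M_p=h_p$. The other $j+1$ forms make $M$ a module over $S=\R[y_0,\dots,y_j]$, and $M_{p+1}=S_1M_p$ for $p\ge r$. We claim that
\begin{equation}\label{eq:ratio}
(t+1)\,h_{r+t+1}\le(t+j+1)\,h_{r+t}\qquad(t\ge0).
\end{equation}
The module $M_{\ge r}$ is generated in a single degree. Passing to an initial submodule, it suffices to prove \eqref{eq:ratio} for the numbers of monomials of degrees $t+1$ and $t$ in an order ideal of monomials of $S$. Give a pair $(z,zy_q)$ of monomials in the order ideal, with $\deg z=t$, the weight equal to the exponent of $y_q$ in $zy_q$. Each monomial of degree $t+1$ has total weight $t+1$, and each of degree $t$ has total weight at most $t+j+1$. This proves \eqref{eq:ratio}.

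Thus $h_p/\binom{p-r+j}{j}$ is nonincreasing for $p\ge r$. Write $i=j+m+1$. The ratio $f_i(P)/f_{i-1}(P)$ is the average of the decreasing function
\[ p\mapsto\frac{D-m-p}{m+1} \]
with weights $h_p\binom{D-p}m$. By Chebyshev's sum inequality, this average can only decrease if we drop the terms with $p<r$ and replace $h_p$ by $\binom{p-r+j}j$ in the others. Since
\[
\sum_{p=r}^{D}\binom{p-r+j}{j}\binom{D-p}{m}=\binom{d-r+1}{j+m+1},
\]
we get
\[
\frac{f_i(P)}{f_{i-1}(P)}\ \ge\ \binom{d-r+1}{i+1}\Big/\binom{d-r+1}{i}\ \ge\ \frac{d/2+1-i}{i+1}.
\]
Therefore
\[
(d-i+1)\frac{f_{i-1}(P)}{f_i(P)}\ \le\ 2i+2+\frac{i^2-1}{d/2+1-i}\ \le\ 2i+3.
\]
The last assertion holds because each $(i-1)$-face lies in exactly $d-i+1$ faces of dimension $i$.
\end{proof}

\subsection{Pinned vertices}

The following notion takes the place of defective steps.

\begin{definition}
Let $G$ be a facet of a polytope $F$. A vertex $v\notin G$ of $F$ is \emph{pinned} if the affine hulls of the facets of $F$ that contain $v$ and are adjacent to $G$ meet only in $v$. The pair $(F,G)$ is \emph{pinned} if such a vertex exists.
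\end{definition}

\begin{lemma}\label{lm:unpinned}
Suppose $(F,G)$ is not pinned. Then $\nu(F,G)\ge1$. If $\nu(F,G)=1$ and $G^*$ is the facet not adjacent to $G$, then each vertex outside $G$ lies in $G^*$ and on exactly one edge that leaves $G^*$.
\end{lemma}
\begin{proof}
Let $v\notin G$ be a vertex. The affine hulls of the facets that contain $v$ and are adjacent to $G$ share a line through $v$. So $v$ also lies on a facet that is not adjacent to $G$. If $G^*$ is the only such facet, then the line is transversal to $G^*$. The cone of $F$ at $v$ is then the direct sum of the cone of $G^*$ at $v$ and a ray of this line.
\end{proof}

\begin{lemma}\label{lm:pinned}
Let $P$ be simple in dimension $j$, and let $G$ be a proper face with $\dim G\ge j+1$. The number of faces $F$ having $G$ as a facet, and such that $(F,G)$ is pinned, is at most $(s(P)+1)\,2^{n(G)}$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_N$, where $N=d-\dim G$, be affine functions that are nonnegative on $P$ and define the facets containing $G$. The faces having $G$ as a facet are
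\[ F_q=P\cap\{x_{q'}=0\text{ for all }q'\ne q\},\qquad 1\le q\le N. \]
Each facet $R$ of $G$ has dimension at least $j$. So there is a unique facet $Y_R$ of $P$ that contains $R$ but not $G$. The facets of $F_q$ adjacent to $G$ are exactly the faces $F_q\cap Y_R$.

If $(F_q,G)$ is pinned, there are therefore a vertex $v_q\in F_q\setminus G$ and a set $T$ of facets of $G$ with
\[
\aff F_q\cap\bigcap_{R\in T}\aff Y_R=\{v_q\}.
\]
Fix $T$, and let $E$ be the set of indices $q$ for which this holds with some such vertex $v_q$. It suffices to show that $|E|\le s(P)+1$.

Assume $E\ne\varnothing$, and let
\[
L=\{x_q=0\text{ for all }q\notin E\}\cap\bigcap_{R\in T}\aff Y_R .
\]
Imposing $|E|-1$ further equations cuts $L$ down to a single point, so $\dim L\le|E|-1$. The points $v_q$, $q\in E$, lie in $L$, and $x_{q'}(v_q)$ is positive for $q'=q$ and zero otherwise. So they form an affine basis of $L$, and the inequalities $x_q\ge0$ cut out their convex hull in $L$. Hence the face $P\cap L$ is the simplex $\conv\{v_q:q\in E\}$.
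\end{proof}

In the absence of pinned pairs, a polytope with few facets has a large cube. Define the \emph{excess} of a polytope by $\xi(F)=n(F)-2\dim F$.

\begin{lemma}\label{lm:descent}
Let $K=(j+1)(k+j+3)$, and let $F$ be a $K$-polytope that is simple in dimension $j$ and has $\xi(F)\le3$. Suppose that no pair $(H,G)$, with $H$ a face of $F$ of dimension at least $j+2$, is pinned. Then $c(F)\ge k$.
\end{lemma}
\begin{proof}
By \eqref{eq:nu} and Lemma~\ref{lm:unpinned}, each such pair satisfies
\begin{equation}\label{eq:excess}
\xi(G)=\xi(H)+1-\nu(H,G)\le\xi(H).
\end{equation}
A $(j+1)$-face has at least $j+2$ facets. So every face of dimension at least $j+1$ has excess at least $-j$.

\smallskip
\emph{Claim. Every face $H$ of $F$ with $\dim H\ge2j+2$ has a face $H^-$ of codimension at most $j+1$ such that $\xi(H^-)<\xi(H)$ or $c(H^-)<c(H)$.}

\smallskip
Suppose the first alternative fails. By \eqref{eq:excess}, $\nu(H',G)=1$ for every face $H'$ of codimension at most $j$ in $H$ and every facet $G$ of $H'$.

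Choose two nonadjacent facets $A_0,B_0$ of $H_0=H$. Then $\dim(A_0\cap B_0)\le j-1$, since otherwise $H/(A_0\cap B_0)$ would be a simplex and the two facets would be adjacent. Here the empty set has dimension $-1$.

Suppose that $H_t$ has codimension $t$ in $H$ and has nonadjacent facets $A_t,B_t$ with $0\le\dim(A_t\cap B_t)\le j-1-t$. Let $H_{t+1}$ be a facet of $H_t$ that does not contain $A_t\cap B_t$. It differs from $A_t$ and $B_t$, so it is adjacent to both. Therefore $A_{t+1}=A_t\cap H_{t+1}$ and $B_{t+1}=B_t\cap H_{t+1}$ are facets of $H_{t+1}$. Their intersection has dimension at most $j-2-t$, so they are distinct and nonadjacent.

For some $t\le j$ this process reaches disjoint facets $A_t,B_t$. By Lemma~\ref{lm:unpinned}, applied to both of them, the hypotheses of Lemma~\ref{lm:prism} hold for $H_t$. So $c(A_t)<c(H_t)\le c(H)$, and we take $H^-=A_t$. This proves the claim.

\smallskip
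Start from $F$ and apply the claim until the dimension drops below $2j+2$. This takes at least $K/(j+1)-1=k+j+2$ rounds, and the dimension stays at least $j+1$. Neither $\xi$ nor $c$ ever increases. The excess can decrease at most $j+3$ times, so $c$ decreases at least $k-1$ times. The last face has $c\ge1$, and hence $c(F)\ge k$.
\end{proof}

\subsection{Finding a face without pinned pairs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $K=(j+1)(k+j+3)\ge12$, so that $d\ge\ell\,2^{7K}\ge4K^2$. Suppose that $P$ has no simplex $\ell$-face, and write $f_i=f_i(P)$.

Call a $K$-face \emph{small} if it has at most $2K+3$ facets. Every $K$-face has at least $K+1$ facets, and by Proposition~\ref{prop:avg} the average is at most $2K+3$. So at least $f_K/(K+3)$ of the $K$-faces are small.

We count the small faces that contain a pinned pair $(H,G)$ with $\dim H=i$, where $j+2\le i\le K$. In such a pair $n(G)\le2K+3$. By Lemma~\ref{lm:pinned}, there are at most $\ell\,2^{2K+3}f_{i-1}$ pinned pairs with this property. Each lies in exactly $\binom{d-i}{K-i}$ faces of dimension $K$.

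Applying \eqref{eq:avg} in the dimensions $i,i+1,\dots,K$ gives
\[
f_{i-1}\binom{d-i}{K-i}\ \le\ \frac{2K+3}{d-K}\cdot\frac{(2K+3)^{K-i}}{(K-i)!}\,f_K .
\]
Summing over $i$, the number of small faces that contain a pinned pair with $\dim H\ge j+2$ is at most
\[
\frac{\ell\,(2K+3)\,(2\mathrm e)^{2K+3}}{d-K}\,f_K .
\]
For $K\ge12$ we have $216(2K+3)(K+3)<3^K$, and hence
\[
\ell\,(K+3)(2K+3)(2\mathrm e)^{2K+3}<\ell\cdot3^K\cdot36^K<d-K .
\]
So the number of these faces is less than $f_K/(K+3)$. Some small $K$-face therefore satisfies the hypotheses of Lemma~\ref{lm:descent}, and it has a cube $k$-face.
\end{proof}

\begin{remark}
Three problems are left open. The first is the exact value of $f_s(\ell,k)$; we know of no example that improves \eqref{eq:lower}. The second is whether, for fixed $j$, the bound in Theorem~\ref{thm:C} can be made linear in $k$, as it is for $j=0$. The third is Conjecture~\ref{conj} itself. Both Proposition~\ref{prop:avg} and Lemma~\ref{lm:pinned} require simplex quotients, and we have no substitute for them in an arbitrary polytope.
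\end{remark}

\end{document}
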